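\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\up}{\uparrow\uparrow}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ask}[1]{\medskip\noindent$\bullet$ {\em #1}\ }

\title{The Convergence of Bird Flocking: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazelle showed that the network formed by $n$ birds in a standard
flocking model stops fragmenting within single exponential time, and that
its worst-case convergence time is a tower-of-twos of height
$\Theta(\log n)$. We give a short, self-contained proof of this theorem.
A maximum principle replaces the flight net, a Hankel determinant replaces
elimination theory, and the monotonicity of averaging on a path replaces
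the Fourier analysis of the lower bound. The result also improves in two
ways. The height in the upper bound drops from about $3.9\log n$ to
$(2+o(1))\log n$, and the lower bound no longer needs noise: it holds for
Vicsek's averaging rule on a line.
\end{abstract}

\section{Introduction}

If each bird does nothing but average its velocity with those of its
neighbors, for how long can it keep acquiring new neighbors? For a model
derived from those of Vicsek et al.~\cite{vicsek} and Cucker and
Smale~\cite{CS}, Chazelle~\cite{C09} found the answer to be an iterated
exponential of logarithmic height. His upper and lower bounds were later
published as two articles of more than thirty pages
each~\cite{C14a,C14b}. The purpose of this paper is to prove both in a
few pages.

The convergence of velocities was known earlier, without time
bounds~\cite{HB,lorenz,moreau}. Later work has streamlined the first
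stages of Chazelle's argument. The $s$-energy gives better bounds on the
number of network changes~\cite{C11,C19}. For a variant of the model,
Chazelle and Karntikoon~\cite{CK} show that late encounters occur at small
angles by tracing a bird backwards in time. We know of no other route to
the two longest parts, the logarithmic height and the lower bound.

\paragraph{The Model.}
There are $n$ birds in $\mathbb R^d$, with $d$ fixed. The initial positions
$x_i(0)$ and velocities $v_i(1)$ have $\pp$-bit rational coordinates, and
for $t\ge1$,
\[
x_i(t)=x_i(t-1)+v_i(t),\qquad
v_i(t+1)=v_i(t)+c_i(t)\sum_{(i,j)\in G_t}\bigl(v_j(t)-v_i(t)\bigr).
\]
The {\em network} $G_t$ joins any two birds within distance $1$ at time
$t$. By {\em hysteresis}, it also retains each edge of $G_{t-1}$ whose
length has changed by less than a fixed $\eps\in(0,\frac12]$. The
coefficients $c_i(t)$ are positive $O(\log n)$-bit rationals with
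$c_i(t)d_i(t)<1$, where $d_i(t)$ is the degree of bird $i$. Thus
$v(t+1)=P(t)v(t)$, coordinate by coordinate, for a stochastic matrix
$P(t)$. Its entries on the diagonal and on the edges of $G_t$ are at least
some $\rho=n^{-O(1)}$, with $\rho\le\frac12$.

A {\em switch} is a time $t$ with $G_t\ne G_{t-1}$, and {\em steady state}
begins at the last switch. A {\em flock} is a connected component of the
network, viewed as a graph, so any change to its edges ends it and gives
{\em birth} to new flocks. A flock born at time $s$ {\em lasts until} time
$t$ if it is a component of $G_s,\ldots,G_{t-1}$. The coefficients of a
flock stay fixed during its life.

The upper bound tolerates the noise of~\cite{C09}. In each of the first
$n^{O(1)}$ steps of its life, a flock may be {\em perturbed} after
averaging: along each axis, all of its velocities are multiplied by the
same nonzero $O(\log n)$-bit rational in $[-1,1]$. There are at most
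$e^{O(n^3)}$ perturbations in all, and one at time $t$ changes a velocity
by at most $e^{O(n^3)}(\log t)/t$.

\paragraph{The Results.}
Logarithms are to base $2$, and $2\up k$ is a tower of $k$ twos. Put
$\ell=\pp+\log\frac1\eps$.

\begin{theorem}\label{upper}
With or without noise, the following hold.
\begin{enumerate}
\item[(i)] There are at most $n^{O(n^3)}\ell^{\,n-1}$ switches, and no edge
is ever longer than $1+\eps\, n^{O(n^3)}\ell^{\,n-1}$.
\item[(ii)] No edge is lost after time
$t_f=\eps^{-1}n^{O(n^3)}2^{O(\pp)}\ell^{\,n}$. At any time $t\ge2$, each
velocity is within $n^{O(n^3)}2^{O(\pp)}(\log t)^n/t$ of its limit.
\item[(iii)] Steady state is reached by time
$2\up\bigl(2\log n+\log^*(n+\ell)+O(1)\bigr)$.
\item[(iv)] Each bird satisfies $x_i(t)=a_i+b_it+o(1)$ for some rational
vectors $a_i,b_i$.
\end{enumerate}
\end{theorem}

The default settings of~\cite{C09} are $\pp=n^3$ and $\eps=n^{-cn^3}$, with
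the constant $c$ and the number $n$ large. For these, the number of
switches and $t_f$ are $n^{O(n^3)}$, no edge is longer than $1+\sqrt\eps$,
and the bound in (iii) is below $2\up(4\log n)$. This is Chazelle's upper
bound. His lower bound of $2\up\log\frac n2$ follows from the next result.

\begin{theorem}\label{lower}
Fix either Vicsek's rule $c_i=1/(d_i+1)$ or the lazy walk $c_i=2/(3d_i)$
of~\cite{C09}. For any $n\ge8$ and $d\ge1$, there is an initial
configuration with $O(\log n)$ bits per bird whose noise-free flight has a
switch after time $2\up\lceil\log n\rceil$. This holds with or without
hysteresis.
\end{theorem}

\ask{Is this the same model?}
We have made explicit three conventions that the wording of~\cite{C09}
leaves open but its residue argument uses. A switch in one flock does not
reset the coefficients of another; nor does it allow another to be
perturbed; and a perturbation does not multiply by zero. We need them only
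for Theorem~\ref{upper}(iii). We show in~\S\ref{concl} that the logarithmic
height is false without the first one.

\paragraph{Discussion.}
The proofs quote no outside result, but they borrow several ideas.
Lemma~\ref{wet} is a version of the wet--dry argument of~\cite{C11}, with
roots in~\cite{HB,lorenz}. The idea of an escape lemma, the persistence of
a {\em residue} of constant sign, and the {\em spectral shift} that powers
the lower bound are all due to Chazelle~\cite{C09}. The quantity $x-tv$ is
familiar from kinetic theory. The Hankel--Vandermonde identity and the
monotonicity of birth--death chains~\cite{KK} are classical. What we
believe to be new is the proof of Lemma~\ref{escape}, the way
Lemmas~\ref{scales} and~\ref{doubling} yield the height, and the
construction of~\S\ref{LB}.

\section{The Proof from the Air}

\ask{Why does fragmentation stop?}
Extend the current flight line of a bird back to time $0$, which gives the
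point $x_i(t)-tv_i(t)$. These points are averaged by the same matrices as
the velocities, up to an error of one edge length, and they barely move in
most steps. They therefore stay within polylogarithmic distance of the
origin. Nearby birds must then have nearly equal velocities, and hysteresis
keeps them together.

\ask{Why is the height logarithmic?}
Suppose a flock grows only by absorbing much older flocks. The old
velocities are close to one another and have short encodings, so they are
equal: in a suitable frame, the old flocks are at rest. After its first
long wait, the growing flock has a nearly uniform velocity in that frame.
Absorbing birds at rest dilutes this velocity but cannot cancel it, so no
later wait is much longer. Every two levels of the tower thus require a
second recent flock, which doubles the number of birds.

\ask{Why is this tight?}
Let two path-shaped flocks collide, and repeat the experiment from a larger
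initial distance. The two resulting flocks have almost the same velocity.
The difference comes from leftover vibrations, so it is exponentially small
in the collision time, and monotonicity shows that it is not zero. Now let
these two flocks collide, and so on.

\section{The Upper Bound}

We write $|\cdot|$ for the Euclidean norm. The symbol $W$ denotes a
quantity of the form $n^{O(n^3)}2^{O(\pp)}$, not always the same one.
Velocities never exceed $2^{O(\pp)}$ in norm. We will use the elementary
inequality
\begin{equation}\label{elem}
(1+\log u)^n\le n^{O(n)}\sqrt u\qquad(u\ge1).
\end{equation}

\subsection{Preliminaries}

The {\em spread} of a set of velocities is its diameter.

\begin{lemma}\label{wet}
Let $m$ scalar velocities of spread at most $D$ be averaged without noise
over an arbitrary sequence of networks.
\begin{enumerate}
\item[(a)] If the network is fixed and connected, the spread after $t$
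steps is at most $2D\exp(-\rho^{2m}t)$.
\item[(b)] For $\delta\le D/2$, there are at most
$O\bigl(m\rho^{-m}\log\frac D\delta\bigr)^{m-1}$ steps at which some flock
has spread at least $\delta$.
\end{enumerate}
\end{lemma}

\proof
Divide time into phases. At the start of a phase, rescale the velocities to
span $[0,1]$. Call one bird at $0$ {\em wet} and the others {\em dry}. A
{\em contact} is a step in which some edge joins a wet bird to a dry one;
all such dry birds then become wet. The phase ends when every bird is wet,
which takes fewer than $m$ contacts.

After $k$ contacts, the wet birds have velocity at most $1-\rho^k$. Indeed,
between contacts they average only among themselves, and at a contact each
bird that ends up wet gives weight at least $\rho$ to one that was wet
before. A complete phase therefore multiplies the spread by at most
$1-\rho^m$. In case (a), every step is a contact, so the spread is at most
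$D(1-\rho^m)^{\lfloor t/m\rfloor}\le 2D\exp(-\rho^{2m}t)$.

For (b), let $K_m$ be the largest count for at most $m$ birds, so $K_1=0$.
Only the first $O(\rho^{-m}\log\frac D\delta)$ phases contribute. A phase
consists of fewer than $m$ contacts and fewer than $m$ contact-free runs,
the last one possibly infinite. During such a run, the wet and the dry
birds form two independent smaller systems. Hence
$K_m\le O(\rho^{-m}\log\frac D\delta)\,m\,(2K_{m-1}+1)$.
\qed

\paragraph{Counting Switches.}
Let $\sigma(t)$ be the largest spread of a flock at time $t$, and let
$K(\delta)$ be the number of times $t$ with $\sigma(t)\ge\delta$. Applying
Lemma~\ref{wet}(b) along each axis, between consecutive perturbations,
gives
\begin{equation}\label{count}
K(\delta)\le n^{O(n^3)}\bigl(\pp+\log\tfrac1\delta\bigr)^{n-1}
\qquad(0<\delta\le1).
\end{equation}
Neither averaging nor noise increases the spread of a flock. So the length
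of an edge of $G_t$ changes by at most $\sigma(t)$ in the next
step,\footnote{There is no averaging between times $0$ and $1$. This step
adds at most one switch and less than $\eps$ to any edge, and we ignore
it.} and an edge can be lost only if $\sigma(t)\ge\eps$. Between losses
there are fewer than $n^2$ switches, hence at most $n^2(K(\eps)+1)$ in all.

Since an edge last had length at most $1$, it has been kept by hysteresis
alone. By (\ref{elem}) and (\ref{count}), its length therefore exceeds $1$
by at most
\[
\sum_t\min\{\eps,\sigma(t)\}=\int_0^\eps K(\delta)\,d\delta
\le\eps\,n^{O(n^3)}\ell^{\,n-1}.
\]
This proves Theorem~\ref{upper}(i). By~(\ref{elem}), it also shows that all
edges have length at most $W$.

\paragraph{Rational Limits.}
In a given flock, let $\pi$ be the probability vector proportional to
$(1/c_i)$. It satisfies $\pi^TP=\pi^T$ and $\pi_i\ge n^{-O(1)}$. The mean
$\sum_i\pi_iv_i(t)$ is thus constant from the last perturbation of the flock
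to the end of its life. We call this value the {\em stationary velocity} of
the flock and denote it by $\bar v_A$ for a flock $A$.

Once all switches and perturbations are over, each bird moves at the
stationary velocity of its flock, which is rational, plus a deviation. In
each step the vector of deviations is multiplied by the rational matrix
$Q=P-\mathbf 1\pi^T$. By Lemma~\ref{wet}(a), $Q^k=P^k-\mathbf 1\pi^T$ tends
to $0$, so $\sum_kQ^k=(I-Q)^{-1}$ is rational. This proves
Theorem~\ref{upper}(iv).

\subsection{The Geometry of Flocking}

\begin{lemma}\label{escape}
The vector $y_i(t)=x_i(t)-tv_i(t)$ satisfies $|y_i(t)|\le W(\log t)^n$ for
all $t\ge2$.
\end{lemma}

\proof
We have $y_i(t+1)=x_i(t)-tv_i(t+1)$. In a noise-free step, this can be
rewritten in two ways:
\begin{align*}
y_i(t+1)&=y_i(t)-t\,\bigl(v_i(t+1)-v_i(t)\bigr)\\
&=\sum_jP_{ij}(t)\,y_j(t)+\sum_jP_{ij}(t)\bigl(x_i(t)-x_j(t)\bigr).
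\end{align*}
By the first line, $\max_i|y_i|$ grows by at most $t\sigma(t)$. By the
second, it grows by at most the length of an edge. Up to time $T$, the
steps with $\sigma(t)<T^{-2}$ therefore contribute at most $1$ in total,
and the others at most $WK(T^{-2})$. Perturbations add at most
$e^{O(n^3)}\log T$ in total. Since $y_i(1)=x_i(0)$, the lemma follows from
(\ref{elem}) and (\ref{count}).
\qed

Two birds in the same flock are within distance $W$, so the lemma gives
$\sigma(t)\le W(\log t)^n/t$. Write $t=uW\ell^{\,n}/\eps$ with $u\ge1$. Then
$\log t\le n^{O(1)}\ell\,(1+\log u)$, and (\ref{elem}) yields
$\sigma(t)\le\eps\,n^{O(n)}/\sqrt u$. This is less than $\eps$ for
$t\ge t_f$, so no edge is lost after $t_f$. Next, note that
\[
\frac{x_i(t)}t-\frac{x_i(t-1)}{t-1}=-\frac{y_i(t)}{t(t-1)}
\qquad\text{and}\qquad
v_i(t)=\frac{x_i(t)}t-\frac{y_i(t)}t .
\]
Summing the first identity with the help of (\ref{elem}) shows that
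$x_i(t)/t$ has a limit $b_i$, and that
\begin{equation}\label{limit}
|v_i(t)-b_i|\le W(\log t)^n/t .
\end{equation}
This proves Theorem~\ref{upper}(ii). Birds that share a flock after $t_f$
stay within bounded distance forever, so they have the same $b_i$.

\subsection{Iterated Exponential Growth}

From now on, $H$ denotes a quantity of the form $2^{(n+\ell)^{O(1)}}$, not
always the same one. Examples are $W$, $t_f$, $\rho^{-2n}$ and $3^{n^2}$.
Let $s_0=2^{2^{(n+\ell)^c}}$, with the constant $c$ so large that every $H$
below is at most $\log s_0$. Then (\ref{limit}) gives
\begin{equation}\label{sqrt}
|v_i(t)-b_i|\le t^{-1/2}\qquad(t\ge s_0).
\end{equation}

We will need to know that two birds cannot hover near distance $1$ for very
long and then connect. The following fact takes care of this.

\begin{lemma}\label{hankel}
Let $f(k)=\sum_{j=1}^ra_j\theta_j^k$, where
$1\ge\theta_1>\cdots>\theta_r\ge0$, $0<|a_j|\le U$, and $U\ge1$. If
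$f(0),\ldots,f(2r-2)$ are rationals with common denominator $D$, then each
$|a_j|$ and each $\theta_j-\theta_{j+1}$ is at least $(DU)^{-r}$.
\end{lemma}

\proof
The matrix $\bigl(f(k+k')\bigr)_{0\le k,k'<r}$ equals
$V^T\mathrm{diag}(a)V$, where $V=(\theta_j^k)$ is a Vandermonde matrix (with
$0^0=1$). Its determinant $\prod_ja_j\prod_{j<j'}(\theta_j-\theta_{j'})^2$
is thus a nonzero integer multiple of $D^{-r}$. Now use $|a_j|\le U$ and
$|\theta_j-\theta_{j'}|\le1$ to bound all factors but one.
\qed

\begin{lemma}\label{scales}
Let $s\ge s_0$. Let $A,B$ be flocks, possibly equal, that are born by time
$s$ and last until a time $t\ge s^3$.
\begin{enumerate}
\item[(a)] Each coordinate of $\bar v_A$ and of $\bar v_A-\bar v_B$ is zero
or at least $2^{-s^2}$ in absolute value.
\item[(b)] $|v_i(t)-\bar v_A|\le2^{-3s^2}$ for all $i\in A$.
\item[(c)] If the birds of $A$ and $B$ end up in the same flock, then
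$|\bar v_A-\bar v_B|\le2t^{-1/2}$.
\item[(d)] If a new edge joins $A$ to $B$ at time $t$, then
$\bar v_A\ne\bar v_B$.
\end{enumerate}
\end{lemma}

\proof
Neither flock is perturbed from time $2s$ on. Each step multiplies the
common denominator of all positions and velocities by at most $n^{O(n)}$.
Hence $\bar v_A$ and $\bar v_B$, computed at time $2s$, have a common
denominator at most $2^{Hs}\le 2^{s^2}$. This gives (a). Part (b) is
Lemma~\ref{wet}(a) applied from time $2s$, and (c) follows from
(\ref{sqrt}).

For (d), suppose that $\bar v_A=\bar v_B$ and that $(i,j)$ is the new edge.
Choose $t'\in\{2s,2s+1\}$ with $t-t'$ even. Let $P$ be the transition matrix
of the birds of $A\cup B$ at time $t'$, and let these birds follow $P$
forever. This agrees with their true flight up to time $t$. Put
\[
f(k)=|x_i(t'+2k)-x_j(t'+2k)|^2-1 .
\]
For $k^*=(t-t')/2$, we have $f(k^*)\le0<f(k^*-1)$ and $k^*-1\ge s^2$. It
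therefore suffices to show that the sign of $f(k)$ is constant for
$k\ge s^2$.

Conjugation by $\mathrm{diag}(\sqrt{c_i})$ makes $P$ symmetric. So its
eigenvalues $\lambda$ lie in $[-1,1]$, and its spectral projections have
norm $n^{O(1)}$. Let $\Theta$ be the set of the at most $n^2$ numbers
$(\lambda\lambda')^2$. Apply Lemma~\ref{hankel} to
$(\mathrm{tr}\,P^{2k})^2=\sum_{\lambda,\lambda'}(\lambda\lambda')^{2k}$, with
$U=n^2$ and $D\le H$. It shows that distinct elements of $\Theta$ are at
least $1/H$ apart. In particular, $1-\lambda\ge1/H$ for $\lambda\ne1$.

The eigenvalue $1$ contributes the same velocity $\bar v_A=\bar v_B$ to
both birds. Summing geometric series, we find that
$x_i(t'+k)-x_j(t'+k)=\sum_\lambda z_\lambda\lambda^k$, where
$|z_\lambda|\le Hs$ and $z_1$ is the constant term. Hence
\[
f(k)=\sum_{\theta\in\Theta}a_\theta\,\theta^k,\qquad|a_\theta|\le Hs^2 .
\]
The first $2n^2$ values of $f$ have a common denominator at most $2^{Hs}$.
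By Lemma~\ref{hankel} again, every nonzero $a_\theta$ is at least $2^{-Hs}$
in absolute value. Consider the largest $\theta>0$ with $a_\theta\ne0$; if
there is none, $f(k)=0$ for $k\ge1$. Relative to its term, the others add up
to at most $Hs^2\,2^{Hs}(1-1/H)^k$, which is less than $1$ for $k\ge s^2$.
\qed

\subsection{Tower of Logarithmic Height}

After $t_f$, edges only appear. The {\em children} of a flock born at time
$t>t_f$ are the flocks of $G_{t-1}$ that it contains; there may be just one.
This makes the flocks into a forest, in which two flocks have disjoint sets
of birds unless one descends from the other.

\begin{lemma}\label{doubling}
Let $s\ge s_0$. Any flock born after time $2^{2^{s^3}}$ has two disjoint
descendants born after time $s$.
\end{lemma}

\proof
Call a flock {\em old} if it is born by time $s$, and {\em young} otherwise.
Let $F$ be a young flock without two disjoint young descendants. We bound
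its birth time. Together with $F$, its young descendants form a path
$A_1,\ldots,A_r=F$ in the forest, with birth times $t_1<\cdots<t_r$. Each
birth adds an edge, so $r\le n^2$. Let $A_0$ be a child of $A_1$, and put
$t_0=s$. All the children of $A_{k+1}$ other than $A_k$ are old.

\medskip\noindent{\em Long waits.}
Put $S=2^{3s^2}$. By Lemma~\ref{scales}(a,\,c), the old descendants of $F$
that last until time $S$ all have the same stationary velocity $\beta$. Call
$k$ {\em long} if $t_{k+1}\ge\max\{t_k^3,S\}$. If $k$ is long, then by
Lemma~\ref{scales}(d) a new edge at time $t_{k+1}$ joins two children with
different stationary velocities. One of them must be $A_k$, and the other
has stationary velocity $\beta$. With Lemma~\ref{scales}(c), this gives
\begin{equation}\label{long}
0<|\bar v_{A_k}-\beta|\le2\,t_{k+1}^{-1/2}\qquad\text{for every long }k.
\end{equation}
If $k$ is not long, then $\max\{t_{k+1},S\}\le\max\{t_k,S\}^3$. Put
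$E=3^{n^2}$. If no index is long, then $t_r\le S^E$ and we are done.
Otherwise, let $k$ and $k'$ be the first and last long indices, so that
\begin{equation}\label{ends}
t_k\le S^E\qquad\text{and}\qquad t_r\le t_{k'+1}^E .
\end{equation}

\noindent{\em The residue.}
By (\ref{long}) and Lemma~\ref{scales}(a), some coordinate $\mu$ of
$\bar v_{A_k}-\beta$ satisfies $|\mu|\ge2^{-t_k^2}$. We work along that axis
only. At time $t_{k+1}$, each bird of $F$ outside $A_k$ still belongs to an
old flock. By Lemma~\ref{scales}(b), the velocities of the birds of $F$ at
that time can be written as
\[
v-\beta\mathbf 1=\mu g+\zeta,\qquad\|\zeta\|_\infty\le2^{-3t_k^2},
\]
where $g$ is the indicator vector of $A_k$.

Averaging acts linearly on $v-\beta\mathbf 1$, and we claim that from now on
noise does too. Suppose a flock is perturbed by a factor $\alpha$. By
(\ref{sqrt}), its velocities are within $2S^{-1/2}$ of $\beta$ both before
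and after, so $|(1-\alpha)\beta|\le4S^{-1/2}$. By Lemma~\ref{scales}(a), this
quantity is zero or at least $n^{-O(1)}2^{-s^2}$. Hence $\alpha\beta=\beta$,
and the perturbation multiplies $v-\beta\mathbf 1$ by $\alpha$ on that flock.

Let $g$ and $\zeta$ evolve by these linear maps. The norm
$\|\zeta\|_\infty$ never grows. The vector $g$ vanishes outside the current
$A_j$ and never has entries of both signs. So when $A_j$ is born, the
$\pi$-mean of $g$ over $A_j$ is at least $n^{-O(1)}\|g\|_\infty$ in absolute
value. Averaging preserves this mean, and each of the $n^{O(1)}$
perturbations of $A_j$ shrinks it by a factor of at most $n^{O(1)}$. When
$A_j$ ends, $\|g\|_\infty$ is at least the absolute value of the mean. There
are at most $n^2$ flocks on the path, so the final mean of $g$ over $A_{k'}$
is at least $1/H$ in absolute value. Therefore
\[
|\bar v_{A_{k'}}-\beta|\ge|\mu|/H-2^{-3t_k^2}\ge2^{-2t_k^2}.
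\]
Comparing this with (\ref{long}) for $k'$ gives $t_{k'+1}\le2^{5t_k^2}$. By
(\ref{ends}), $\log t_r\le5E\,S^{2E}\le2^{s^3}$.
\qed

Define $s_{j+1}=2^{2^{s_j^3}}$. By induction, a flock born after time $s_j$
has at least $2^j$ birds. Every switch gives birth to a flock, so there is
no switch after time $s_j$ for $j=\lfloor\log n\rfloor+1$. Since
$s_{j+1}^4\le2^{2^{s_j^4}}$, we have $s_j\le2\up(2j+\log^*s_0^4)$, where
$\log^*s_0^4=\log^*(n+\ell)+O(1)$. This completes the proof of
Theorem~\ref{upper}.
\qed

\section{The Lower Bound}\label{LB}

The birds fly on a line, without noise or hysteresis. No edge will ever be
lost, so adding hysteresis changes nothing.

\subsection{Paths}

Consider a flock that is a path of $m\ge4$ birds, numbered from left to
right. Under either rule, the inner birds have coefficient $\frac13$ and the
two end birds have coefficient $\gamma\in\{\frac12,\frac23\}$. The weights
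$1/c_i$ that define the stationary velocity are $3$ for inner birds and
$3-\eta$ for end birds, where $\eta\in\{1,\frac32\}$.

The {\em closing speeds} $w_i=v_i-v_{i+1}$, with $w_0=w_m=0$, satisfy
\begin{equation}\label{rec}
w_i(t+1)=c_i\,w_{i-1}(t)+(1-c_i-c_{i+1})\,w_i(t)+c_{i+1}\,w_{i+1}(t)
\qquad(1\le i<m).
\end{equation}
The middle coefficient is nonnegative, and it equals $\frac13$ if both birds
are inner. The other two are at least $\frac13$. So the recurrence keeps a
nonnegative vector nonnegative and a positive vector positive. It also
commutes with reversing the order of the indices.

Call the path {\em contracting} if $w\ge0$. Its edges then never lengthen,
and it remains a contracting path as long as they are longer than
$\frac12$. If its spread is at most $D$, then Lemma~\ref{wet}(a), with
$\rho=\frac13$, shows that
\begin{equation}\label{decay}
\text{its spread $t$ steps later is at most }2De^{-t/9^m}.
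\end{equation}
These bounds sum to at most $3\cdot9^mD$. No edge shrinks by more than this
amount, and no bird strays further than this from uniform motion at the
stationary velocity.

\subsection{The Construction}

Let $m\ge4$ and $u\ge100^m$, and put $\theta=u^2$ and $R=m^7$. An
{\em $(m,u)$-pair} consists of two initial configurations $A,B$ of $m$
birds, with velocities in $[0,1]$, that behave as follows when each is flown
by itself.
\begin{enumerate}
\item[(P1)] Neither loses an edge. From time $\theta$ on, each is a
contracting path with edges of length at least $\frac12+\frac1m$.
\item[(P2)] These paths satisfy $\bar v_A-\bar v_B=1/\theta$. Moreover,
$|x^A_i(t)-x^B_k(t)-t/\theta|\le R$ for all $i,k$ and $t\ge0$.
\item[(P3)] The sum $z(t)=v^A_m(t)+v^B_1(t)$ is strictly monotone for
$t\ge\theta$.
\end{enumerate}
To check (P3) we will use the identity
\begin{equation}\label{zstep}
z(t+1)-z(t)=\gamma\,\bigl(w^A_{m-1}(t)-w^B_1(t)\bigr).
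\end{equation}

For the first pair, take $m=4$ and $u=10^8$. Both configurations start at
the positions $0,1,2,3$. The birds of $B$ are at rest, and those of $A$ have
velocities $\frac2{5\theta}(4,3,2,1)$. The weights are symmetric, so
$\bar v_A=1/\theta$, and (P1) and (P2) follow from (\ref{decay}). Property
(P3) holds because $w^A>0$ and $w^B=0$.

\begin{lemma}\label{step}
Let $(A,B)$ be an $(m,u)$-pair. Let $X$ consist of $A$ together with $B$
translated by $3R$, and let $Y$ consist of $A$ together with $B$ translated
by $9R$. Then $X$ and $Y$ both have a switch after time $\theta$ and, in some
order, they form a $(2m,u')$-pair with $u'\ge2^u$.
\end{lemma}

\proof
Put $\mu=1/\theta$ and $\nu=4^{-u}\le\mu/4$. By (\ref{decay}), from time
$3\theta$ on, $A$ and $B$ flown alone have spread at most
$2e^{-\theta/9^m}\le\nu$.

\medskip\noindent{\em Integrity.}
By (P2), until they meet, the birds of $B$ translated by $g$ lie ahead of
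those of $A$ by $g-\mu t\pm R$. The times at which the two halves first come
within distance $1$ thus satisfy
\[
R\theta\le T_X\le4R\theta,\qquad 7R\theta\le T_Y\le10R\theta .
\]
At that time, the gap between the last bird of $A$ and the first bird of $B$
is closing at a speed between $\mu/2$ and $3\mu/2$. So these two birds are
joined by an edge longer than $1-2\mu$, and no other edge appears. The result
is a contracting path of $2m$ birds, with spread at most $2\mu$ and middle
closing speed at least $\mu/2$. Its edges will shrink by at most
$6\cdot81^m\mu\le\frac1{2m}$, so they stay at least $\frac12+\frac1{2m}$
long.

\medskip\noindent{\em The spectral shift.}
Let $M=3m-2\eta$ be the total weight of an $m$-bird path. When the halves
join at time $T$, the two birds in contact each gain weight $\eta$. The new
stationary velocity is therefore
\[
\frac{M(\bar v_A+\bar v_B)+\eta\,z(T)}{2M+2\eta}\,,
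\qquad\text{whence}\qquad
\bar v_X-\bar v_Y=\frac{\eta\,\bigl(z(T_X)-z(T_Y)\bigr)}{2M+2\eta}\,.
\]
This difference is nonzero by (P3). Its absolute value is at most $\nu$,
since both values of $z$ are within $2\nu$ of $\bar v_A+\bar v_B$. List the
faster of $X,Y$ first, and set $\theta'=(u')^2=1/|\bar v_X-\bar v_Y|$. Then
$u'\ge2^u\ge100^{2m}$ and $\theta'\ge4^u>T_Y+2m$. In particular, (P1) holds
for the new pair.

\medskip\noindent{\em Positions.}
By (P2), up to time $T_X$ any bird of $X$ is within $10R$ of any bird of $Y$.
From then on, all velocities in $X$ and $Y$ lie in the interval
$[\bar v_B-\nu,\bar v_A+\nu]$, of length at most $2\mu$. So up to time $T_Y$
these distances are at most $30R$, while $t/\theta'\le10R$. After $T_Y$, each
bird strays by at most $1$ from uniform motion at its stationary velocity.
Since $40R+2\le(2m)^7$, property (P2) holds.

\medskip\noindent{\em Monotonicity.}
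Consider the time $T_Y+2m$. By (\ref{rec}), the middle closing speed of $Y$
has spread to all of its edges, so every closing speed of $Y$ is at least
$3^{-2m}\mu/2$. Meanwhile $X$ has been a path for at least $\theta$ steps. By
(\ref{decay}), its closing speeds are at most
\[
4\mu e^{-\theta/81^m}\le4\mu e^{-u}<3^{-2m}\mu/2 .
\]
The vector $(w^Y_i-w^X_{2m-i})_{1\le i<2m}$ is thus positive. It obeys
(\ref{rec}), so it stays positive forever. Whichever of $X,Y$ is listed
first, the right-hand side of (\ref{zstep}) for the new pair is then nonzero
and of constant sign. This proves (P3).
\qed

\noindent{\em Proof of Theorem~\ref{lower}.}
Let $2^{j+3}\le n<2^{j+4}$. The first pair has $u>2\up4$, so $j$ applications
of Lemma~\ref{step} give a $(2^{j+2},u)$-pair with $u>2\up(j+4)$. One more
application gives a configuration of $2^{j+3}$ birds with a switch after time
$2\up(j+4)\ge2\up\lceil\log n\rceil$. Its initial positions are nonnegative
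integers of size $O(n^7)$, and its initial velocities come from a fixed set
of five rationals. Place the remaining birds at $-2,-4,\ldots$ with velocity
$-1$, so that they never meet anyone. If $d>1$, put all the birds on a
coordinate axis.
\qed

\section{Concluding Remarks}\label{concl}

The logarithmic height depends on a flock keeping its coefficients while
other flocks switch. To see why, place $\lfloor n/3\rfloor$ groups on a line,
$10$ apart, numbered from right to left. In local coordinates, a group has a
lone bird at rest at $3$, and two birds at $0$ and $\frac12$ with velocities
$\frac1{100}$ and $-\frac1{100}$ and coefficients $\frac14$. These two have
velocities $\pm2^{1-t}/100$ at time $t$. If the left coefficient is halved at
time $T$, their stationary velocity becomes positive, and they reach the lone
bird after time $2^T$. From then on the group has nonnegative velocities, so
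it cannot disturb those to its left. Start the first group with the halved
coefficient, and let each collision trigger the halving in the next group.
The result is a tower of linear height. We expect, but have not proved, that
the two conventions on noise are just as necessary.

The worst-case height lies between $\log n$ and $(2+o(1))\log n$. It would be
interesting to find the right constant, and to know whether it depends on the
averaging rule.

\begin{thebibliography}{99}

\bibitem{C09} B. Chazelle, The convergence of bird flocking,
arXiv:0905.4241, 2009.

\bibitem{C11} B. Chazelle, The total $s$-energy of a multiagent system,
{\em SIAM J. Control Optim.} 49 (2011), 1680--1706.

\bibitem{C14a} B. Chazelle, The convergence of bird flocking,
{\em J. ACM} 61 (2014), 21:1--35.

\bibitem{C14b} B. Chazelle, How many bits can a flock of birds compute?,
{\em Theory of Computing} 10 (2014), 421--451.

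\bibitem{C19} B. Chazelle, A sharp bound on the $s$-energy and its
applications to averaging systems, {\em IEEE Trans. Automat. Control} 64
(2019), 4385--4390.

\bibitem{CK} B. Chazelle, K. Karntikoon, Quick relaxation in collective
motion, {\em Proc. 61st IEEE Conf. on Decision and Control}, 2022,
arXiv:2207.00213. See also: The $s$-energy and its applications,
arXiv:2410.22341.

\bibitem{CS} F. Cucker, S. Smale, Emergent behavior in flocks,
{\em IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{HB} J.M. Hendrickx, V.D. Blondel, Convergence of different linear
and non-linear Vicsek models, {\em Proc. 17th MTNS}, 2006, 1229--1240.

\bibitem{KK} J. Keilson, A. Kester, Monotone matrices and monotone Markov
processes, {\em Stochastic Process. Appl.} 5 (1977), 231--241.

\bibitem{lorenz} J. Lorenz, A stabilization theorem for dynamics of
continuous opinions, {\em Physica A} 355 (2005), 217--223.

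\bibitem{moreau} L. Moreau, Stability of multiagent systems with
time-dependent communication links, {\em IEEE Trans. Automat. Control} 50
(2005), 169--182.

\bibitem{vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen, O. Shochet,
Novel type of phase transition in a system of self-driven particles,
{\em Phys. Rev. Lett.} 75 (1995), 1226--1229.

\end{thebibliography}

\end{document}
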